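\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\alg}{\textnormal{\textsc{Alg}}}
\newcommand{\E}{\mathbb{E}}

\title{Beyond $1/\eps$: tight bounds for online weighted throughput maximization with randomization or identical machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with weights and deadlines are released over time, and a preemptive scheduler tries to maximize the weight that it finishes on time. Every job has slack~$\eps$, meaning that its time window is at least $1+\eps$ times as long as its processing time. The best known competitive ratio is $\bigO(1/\eps)$, due to Eberle. It is optimal for deterministic algorithms on one machine, and hence on unrelated machines.

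We determine the optimal ratio, up to absolute constants, in two settings that this lower bound leaves open. For randomized algorithms it is $\Theta(1+\log\frac1\eps)$, on unrelated machines as well as on any number of identical machines. For deterministic algorithms on $m$ identical machines it is $\Theta(m\eps^{-1/m})$ if $m\le\ln\frac1\eps$ and $\Theta(1+\log\frac1\eps)$ otherwise, which answers a question of Eberle. We also find the optimal ratio for every budget of random bits.

Our algorithms never migrate a job but are compared with the migratory optimum. Our lower bounds hold even if the algorithm may migrate.
\end{abstract}

\section{Introduction}

There are $m$ machines, indexed by $[m]=\{1,\dots,m\}$, and finitely many jobs. Job~$j$ becomes known at its \emph{release date}~$r_j$, together with its \emph{deadline}~$d_j$, its \emph{weight}~$w_j>0$, and its \emph{size}~$p_{ij}\in\mathbb R_{>0}\cup\{\infty\}$ on each machine~$i$. Machine~$i$ is \emph{eligible} for~$j$ if $p_{ij}<\infty$, and then $\rho_{ij}=w_j/p_{ij}$ is the \emph{density} of~$j$ on~$i$. In this generality the machines are \emph{unrelated}. They are \emph{identical} if the sizes do not depend on~$i$.

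At any moment a machine works on at most one job, and a job runs on at most one machine. Preemption is free. A schedule \emph{finishes}~$j$ if the times~$q_{ij}$ that the machines devote to~$j$ within its \emph{window} $[r_j,d_j)$ satisfy $\sum_i q_{ij}/p_{ij}=1$. It is \emph{non-migratory} if no job uses two machines. Let \alg\ be the weight finished by an online algorithm, and let \opt\ be the largest weight finished by any schedule, with migration allowed. The algorithm is \emph{$c$-competitive} if $\opt\le c\cdot\E[\alg]$ on every instance. For randomized algorithms, the instance does not depend on the random choices.

Without further assumptions no bounded ratio is possible, even with randomization~\cite{BKM92,CI98}. As is customary, we therefore require \emph{slack}~$\eps>0$: we have $d_j-r_j\ge(1+\eps)p_{ij}$ whenever $i$ is eligible for~$j$. We take $\eps\le1$ throughout. For larger slack, our algorithms with $\eps=1$ have a constant ratio.

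Eberle~\cite{Eb23} gave a deterministic $\bigO(1/\eps)$-competitive algorithm for unrelated machines. It matches the deterministic single-machine lower bound of Chen et al.~\cite{CEMSS20}, so any improvement must use randomization or restrict the machines. Eberle asked whether $o(1/\eps)$ is possible on $m\ge2$ identical machines. We give matching upper and lower bounds in both directions, for all $m$ and~$\eps$.

\subsection*{Related work}

For weighted jobs with slack, Lucier et al.~\cite{LMNY13} obtained the ratio $\bigO(1/\eps^2)$ on identical machines. We know of no bound better than that of~\cite{Eb23} for randomized algorithms or for identical machines; see also the recent overview in~\cite{KK26}. On unrelated machines, the analysis in~\cite{Eb23} is against the non-migratory optimum. The two optima are within a constant factor on identical machines~\cite{KP01}, but Karakostas and Kolliopoulos~\cite{KK26} showed that on unrelated machines without slack they can differ by a factor $\Theta(\sqrt n)$ for $n$ jobs.

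Unit weights make the problem easier. The deterministic ratio on unrelated machines is still $\Theta(1/\eps)$~\cite{CEMSS20,EMS23}, but a constant ratio is possible without any slack, using either randomization on one machine~\cite{KP03} or at least two identical machines~\cite{MPSZ22}.

For weighted jobs without slack, the known bounds depend on other parameters. If the densities differ by a factor of at most~$\mu$, Koren and Shasha~\cite{KS94} prove a deterministic lower bound of order $m(\mu^{1/m}-1)$ on identical machines, and their algorithm dedicates groups of machines to bands of densities. Canetti and Irani~\cite{CI98} prove a randomized lower bound of $\Omega(\sqrt{\log\Delta/\log\log\Delta})$, where $\Delta$ bounds the ratio of sizes or of weights. Bounds of the form $m\eps^{-1/m}$ also occur in a different problem, where $w_j=p_j$ and jobs must be accepted irrevocably on arrival~\cite{SS19}.

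We build on several earlier ideas. Our algorithm combines density bands as in~\cite{KS94}, the classify-and-randomly-select paradigm~\cite{ABFR94}, and the doubling rule for weights proportional to sizes~\cite{BKM92,Wo94,BHM26}. Its analysis follows~\cite{Eb23} in passing through the admitted weight and in covering the windows of rejected jobs one density level at a time. Our randomized lower bound adapts the stage construction of~\cite{KS94}. Our deterministic lower bound takes from~\cite{KS94} the use of $m$ copies per density level, and from~\cite{CEMSS20} the idea of releasing smaller jobs only after the algorithm has invested in a larger one.

\subsection*{Our results}

All constants hidden in our bounds are absolute. Each upper bound is attained by a non-migratory algorithm, and each lower bound holds for migratory algorithms.

\begin{theorem}\label{thm:rand}
On unrelated machines there is a randomized online algorithm with competitive ratio $\bigO(1+\log\frac1\eps)$, and it need not know~$\eps$. For every~$m$, every randomized online algorithm on $m$ identical machines has ratio $\Omega(1+\log\frac1\eps)$.
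\end{theorem}

To state the deterministic result, let
\[
 \Phi(m,\eps):=\min_{k\in[m]}k\,\eps^{-1/k}.
\]
The function $k\mapsto k\eps^{-1/k}$ decreases until $k=\ln\frac1\eps$, where it takes its minimum $e\ln\frac1\eps$. Hence $\Phi(m,\eps)=m\eps^{-1/m}$ for $m\le\ln\frac1\eps$, and $\Phi(m,\eps)=\Theta(1+\log\frac1\eps)$ for larger~$m$.

\begin{theorem}\label{thm:det}
For all $m\ge1$ and $\eps\in(0,1]$, the optimal competitive ratio of deterministic online algorithms on $m$ identical machines is $\Theta(\Phi(m,\eps))$.
\end{theorem}

For instance, the answer on two machines is $\Theta(1/\sqrt\eps)$. Our last theorem interpolates between the first two. It says that one random bit is worth as much as doubling the number of identical machines.

\begin{theorem}\label{thm:bits}
For online algorithms that use $b\ge0$ fair random bits in total, the optimal competitive ratio is $\Theta(\Phi(2^bm,\eps))$ on $m$ identical machines and $\Theta(\Phi(2^b,\eps))$ on unrelated machines.
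\end{theorem}

The case $b=0$ on unrelated machines is the $\bigO(1/\eps)$ bound of~\cite{Eb23}, proved here directly against the migratory optimum.

\subsection*{Only densities within a factor $1/\eps$ compete}

The following example shows where the function~$\Phi$ comes from.

\begin{example}
A machine is running a job of size~$1$ and weight~$1$ whose window has length $1+\eps$. Tiny jobs of density~$\rho$ start to arrive back to back. If $\rho=\bigO(1)$, ignoring them costs only a constant factor. If $\rho\ge1/\eps$, serving them is safe, because they have earned $\eps\rho\ge1$ by the time the long job is lost. For intermediate~$\rho$, both decisions are risky.
\end{example}

So we cut the densities into bands of multiplicative width about $\eps^{-1/k}$ and let a machine work only on every $k$-th band. Ignoring density differences within a band costs a factor $\eps^{-1/k}$. Splitting the $k$ residue classes of bands among the machines, or drawing one at random, costs a factor~$k$. The harder part of the paper is to show that no algorithm can avoid the product of these two losses.

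\section{The lane algorithm}

The algorithm has as parameters an integer $k\ge1$ and a real $\beta>1$ with $\beta^k\ge9/\eps$. This gives
\begin{equation}\label{eq:gap}
 \frac1\eps\le\frac{\beta^k-1}8 .
\end{equation}
A \emph{lane} is a pair $(i,z)$ of a machine~$i$ and a \emph{level} $z\in\mathbb Z$. For each eligible machine~$i$, job~$j$ \emph{belongs} to the lane $(i,\lfloor\log_\beta\rho_{ij}\rfloor)$. A fixed set of lanes is declared \emph{open}. Each machine~$i$ also gets a \emph{residue}~$c_i$, and lane $(i,z)$ is \emph{served} if $z\equiv c_i\pmod k$. We choose the open lanes and the residues in Section~\ref{sec:opt}. Only the residues will be random.

\paragraph{Admission routine.}
At any time, a lane is either vacant or occupied by one job. Job~$j$ is \emph{available} at time~$t$ for an open lane $(i,z)$ to which it belongs if it has not been admitted anywhere so far and
\[
 r_j\le t\le d_j-(1+\eps)p_{ij}.
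\]
By the slack assumption, this range contains~$r_j$. An available job~$j$ may be \emph{admitted} to the lane if the lane is vacant or its occupant~$h$ has $p_{ih}\le p_{ij}/2$. In the second case $h$ is \emph{displaced} and is never considered again. A job admitted at time~$a_j$ occupies its lane until it is displaced or until its reservation \emph{expires} at time $a_j+(1+\eps)p_{ij}$, even if it is finished earlier. At every release date and every expiry, we admit jobs until no further admission is possible.

\paragraph{Scheduling routine.}
Machine~$i$ looks at the unfinished jobs that occupy its served lanes and runs the one of highest level.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Lane algorithm}
\textbf{At every release date and every expiry:}\;
vacate the lanes whose reservations expire now\;
\While{a job $j$ is available for a lane $(i,z)$ that is vacant or has an occupant $h$ with $p_{ih}\le p_{ij}/2$}{
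  discard the occupant, if any, and reserve $(i,z)$ for $j$ for $(1+\eps)p_{ij}$ time units\;
}
\textbf{At all times, on each machine $i$:}\;
run the unfinished occupant of highest level among the lanes $(i,z)$ with $z\equiv c_i\pmod k$\;
\end{algorithm}

Every job is admitted at most once, so the loop terminates and the schedule is non-migratory. The admissions depend neither on the residues nor on the actual processing.

Let $J$ be the set of admitted jobs and $J_{i,z}$ the set of those admitted to lane $(i,z)$. For $j\in J_{i,z}$, write $p_j=p_{ij}$, let $H_j$ be the half-open interval during which $j$ occupies its lane, and let $v_j=\beta^zp_j$ be its \emph{rounded weight}. Then
\[
 v_j\le w_j<\beta v_j\qquad\text{and}\qquad H_j\subseteq[a_j,a_j+2p_j).
\]
We write $v(S)=\sum_{j\in S}v_j$, and $|\cdot|$ denotes the measure of a set of times.

\subsubsection*{Roadmap of the analysis}

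Section~\ref{sec:finish} bounds the finished weight from below in terms of~$v(J)$. Section~\ref{sec:opt} bounds \opt\ from above in terms of~$v(J)$ and derives all our upper bounds. The lower bounds follow in Sections~\ref{sec:randlb} and~\ref{sec:detlb}.

\section{Finished weight vs.\ admitted weight}\label{sec:finish}

\begin{theorem}\label{thm:finish}
If every open lane is served with probability at least~$\pi$, then $\E[\alg]\ge\frac\pi4\,v(J)$.
\end{theorem}

A job in a served lane can fail for two reasons. It may be displaced, and then a job of twice its rounded weight takes over. Or higher lanes may use up its slack, and then much denser jobs were present for a long enough time to pay for it.

\begin{proof}
Call $j\in J_{i,z}$ \emph{delayed} if the times in~$H_j$ at which some lane $(i,z+sk)$ with $s\ge1$ is occupied have measure more than~$\eps p_j$. Call $j$ \emph{good} if it is neither displaced nor delayed. These notions do not depend on the residues.

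Suppose that $j$ is good and its lane is served. The interval~$H_j$ has length $(1+\eps)p_j$ and lies in the window of~$j$. For at least $p_j$ time units of~$H_j$, all higher served lanes of the machine are vacant. Hence $j$ is finished. It therefore suffices to show that the good jobs have rounded weight at least $v(J)/4$.

A job displaces at most one other job, and that job has at most half its rounded weight. So the displaced jobs have rounded weight at most $v(J)/2$.

Let $o_{i,z}(t)\in\{0,1\}$ indicate whether lane $(i,z)$ is occupied at time~$t$. By~\eqref{eq:gap}, a delayed job $j\in J_{i,z}$ satisfies
\begin{equation}\label{eq:delayed}
 v_j\le\int_{H_j}\frac{\beta^k-1}8\,\beta^z\sum_{s\ge1}o_{i,z+sk}(t)\,dt .
\end{equation}
The intervals~$H_j$ within one lane are disjoint. We sum~\eqref{eq:delayed} over all delayed jobs and collect the terms of each occupied lane. Since $\sum_{s\ge1}\beta^{-sk}=1/(\beta^k-1)$, the delayed jobs have rounded weight at most
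\[
 \frac18\int\sum_{i,z}\beta^z o_{i,z}(t)\,dt
 =\frac18\sum_{i,z}\sum_{j\in J_{i,z}}\beta^z|H_j|\le\frac14\,v(J).
\]
At least $v(J)/4$ remains for the good jobs.
\end{proof}

\section{Admitted weight vs.\ \textsc{Opt}}\label{sec:opt}

\begin{theorem}\label{thm:opt}
If all lanes are open, then $\opt\le7\beta\,v(J)$. If the machines are identical and every level has at least $\nu\ge1$ open lanes, then $\opt\le7\beta\frac m\nu\,v(J)$.
\end{theorem}

We bound the time that any schedule can spend on jobs outside~$J$, separately for each lane. Let $N_{i,z}$ be the union of the windows of all jobs $x\notin J$ that belong to lane $(i,z)$.

\begin{lemma}\label{lem:cover}
Every open lane satisfies $\beta^z|N_{i,z}|\le6\,v(J_{i,z})$.
\end{lemma}

\begin{proof}
Let $x\notin J$ belong to the lane, and put $t_x=d_x-(1+\eps)p_{ix}$. Consider a time $t\in[r_x,t_x]$. The last call of the admission routine up to time~$t$ took place no earlier than~$r_x$, so $x$ was available when that call ended. The lane has not changed since. Thus it is occupied at time~$t$ by a job~$h$ with $p_h>p_{ix}/2$, and $t\in[a_h,a_h+2p_h)$.

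For the job~$h$ obtained at $t=t_x$ we also have $d_x\le t_x+2p_{ix}<a_h+6p_h$. Hence the window of~$x$ is covered by the intervals $[a_h,a_h+6p_h)$ with $h\in J_{i,z}$. These intervals do not depend on~$x$, so $|N_{i,z}|\le6\sum_{h\in J_{i,z}}p_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Fix an optimal schedule, possibly migratory. The jobs in~$J$ contribute at most $\beta v(J)$ to it. Any other job~$x$ that it finishes has $w_x=\sum_i\rho_{ix}q_{ix}$, summed over the eligible machines. Machine~$i$ spends at most $|N_{i,z}|$ time on such jobs belonging to lane $(i,z)$, and their densities on~$i$ are below~$\beta^{z+1}$. Therefore
\[
 \opt\le\beta\,v(J)+\sum_{i,z}\beta^{z+1}|N_{i,z}| .
\]
If all lanes are open, Lemma~\ref{lem:cover} bounds the sum by $6\beta v(J)$.

On identical machines, the set $N_{i,z}=N_z$ does not depend on~$i$. Averaging Lemma~\ref{lem:cover} over the open lanes of level~$z$ gives $\beta^z|N_z|\le\frac6\nu\sum_iv(J_{i,z})$. So the sum is at most $6\beta\frac m\nu v(J)$, and $\nu\le m$ completes the proof.
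\end{proof}

\subsection*{Proof of the upper bounds}

In each case we combine Theorems~\ref{thm:finish} and~\ref{thm:opt}.

\begin{proof}[Upper bound in Theorem~\ref{thm:det}]
Let $k\le m$ attain $\Phi(m,\eps)$ and let $\beta=(9/\eps)^{1/k}\le9\eps^{-1/k}$. Set $c_i=i$ and open exactly the served lanes. Then $\pi=1$ and $\nu=\lfloor m/k\rfloor\ge m/(2k)$. The ratio is at most $56k\beta\le504\,\Phi(m,\eps)$.
\end{proof}

\begin{proof}[Upper bounds in Theorem~\ref{thm:bits}]
On unrelated machines, let $k_0\le2^b$ attain $\Phi(2^b,\eps)$. Let $k$ be the smallest power of two with $k\ge k_0$, and let $\beta=(9/\eps)^{1/k}$. Open all lanes and give all machines the same uniformly random residue modulo~$k$. This takes at most $b$ bits and gives $\pi=1/k$. The ratio is at most $28k\beta\le504\,\Phi(2^b,\eps)$.

On identical machines, let $k_0\le2^bm$ attain $\Phi(2^bm,\eps)$. If $k_0\le m$, use the deterministic algorithm. Otherwise let $D\le2^b$ be the smallest power of two with $Dm\ge k_0$, and set $k=Dm<2k_0$ and $\beta=(9/\eps)^{1/k}$. Open the lanes $(i,z)$ with $z\equiv i\pmod m$. Draw $u\in\{0,\dots,D-1\}$ uniformly and set $c_i=i+mu$. Then $\nu=1$ and $\pi=1/D$, so the ratio is again at most $28k\beta\le504\,\Phi(2^bm,\eps)$.
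\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:rand}]
If $\eps$ is known, take $\beta=2$ and $k=\lceil\log_2(9/\eps)\rceil$, open all lanes, and draw one common residue uniformly. The ratio is at most $56\lceil\log_2(9/\eps)\rceil$.

If $\eps$ is unknown, keep $\beta=2$ and all lanes open. Let $\eps_j\ge\eps$ be the largest number in $(0,1]$ such that $d_j-r_j\ge(1+\eps_j)p_{ij}$ for all eligible~$i$. The admission routine uses $\eps_j$ in place of~$\eps$ for job~$j$. The proof of Theorem~\ref{thm:opt} is unaffected, so $\opt\le14\,v(J)$.

Let $k(t)$ be the smallest power of two such that $2^{k(t)}\ge9/\eps_j$ for all jobs released by time~$t$. Maintain a common residue $c(t)$ modulo~$k(t)$, and extend it by a fresh leading random bit for each doubling of~$k(t)$. At time~$t$, serve the lanes with $z\equiv c(t)\pmod{k(t)}$. The final modulus satisfies $k^*\le2\log_2(9/\eps)$, and the final residue~$c^*$ is uniform modulo~$k^*$.

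Now call $j\in J_{i,z}$ delayed if the times $t\in H_j$ at which some lane $(i,z+sk(t))$ with $s\ge1$ is occupied have measure more than~$\eps_jp_j$. For $t\in H_j$ we have $1/\eps_j\le(2^{k(t)}-1)/8$. So~\eqref{eq:delayed} holds with $k(t)$ in place of~$k$, and the same summation, carried out at each time~$t$, shows that the good jobs have rounded weight at least $v(J)/4$.

With probability $1/k^*$, the level of a given good job is congruent to~$c^*$ modulo~$k^*$. Its lane is then served at all times, and the higher served lanes at time~$t$ are exactly the lanes $(i,z+sk(t))$. Hence the job is finished. The ratio is at most $56k^*\le112\log_2(9/\eps)$.
\end{proof}

\section{A lower bound for randomized algorithms}\label{sec:randlb}

From now on the machines are identical and every job has $d_j=r_j+(1+\eps)p_j$. A job that is finished therefore goes unprocessed for at most $\eps p_j$ time before it completes. Since every competitive ratio is at least~$1$, the next theorem gives the lower bound in Theorem~\ref{thm:rand}.

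\begin{theorem}\label{thm:randlb}
Let $L=\lfloor\log_4(1/\eps)\rfloor\ge1$. On any number~$m$ of identical machines, every randomized online algorithm has competitive ratio at least~$L/6$.
\end{theorem}

We repeatedly offer jobs of $L$ different lengths and hide how long it will be until the next offer. The slack is too small for the algorithm to wait and find out.

\begin{proof}
A job of level $\ell\in\{0,\dots,L-1\}$ has size~$4^\ell$, weight~$2^\ell$, and density~$2^{-\ell}$. Note that $\eps4^\ell\le1/4$. Let $Z=\sum_{\ell=0}^{L-1}2^{-\ell}$.

The instance consists of $T$ consecutive stages, the first starting at time~$0$. At the start of a stage, $m$ jobs of every level are released. The stage lasts~$4^I$ time units, where $I$ is drawn independently for each stage with $\Pr[I=\ell]=2^{-\ell}/Z$. An offline schedule can finish the $m$ new jobs of level~$I$ within the stage. Hence $\E[\opt]\ge TmL/Z$.

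Fix the random bits of the algorithm. Spread the weight of each job~$j$ that it finishes uniformly over $[r_j,r_j+p_j)$. Consider a stage starting at time~$t$, and let $S$ be the set of jobs that receive at least $1/4$ units of processing during $[t,t+\frac12)$. Then $|S|\le2m$. Moreover, $S$ is independent of the length of this stage, since that length is at least~$1$.

Suppose that a finished job~$j$ spreads weight over part of the stage. All release dates and sizes are integers, so $[r_j,r_j+p_j)$ contains $[t,t+1)$. Job~$j$ is unprocessed for at most $1/4$ time units of this interval, so $j\in S$. A job of level~$\ell$ spreads at most $2^{-\ell}\min\{4^\ell,4^I\}$ over the stage, and the expectation of this quantity is
\[
 \frac1Z\sum_{h=0}^{L-1}2^{-h-\ell}\,4^{\min\{h,\ell\}}=\frac1Z\sum_{h=0}^{L-1}2^{-|h-\ell|}\le\frac3Z .
\]
Each stage thus receives expected weight at most $6m/Z$. Any weight spread beyond the last stage comes from the set~$S$ of that stage and totals at most $2m2^L$. So $\E[\alg]\le6Tm/Z+2m2^L$, and this remains true after averaging over the random bits.

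A $c$-competitive algorithm satisfies $\E[\opt]\le c\,\E[\alg]$ on this distribution. Letting $T\to\infty$ gives $c\ge L/6$.
\end{proof}

\section{A lower bound for deterministic algorithms}\label{sec:detlb}

A \emph{batch} is a set of $m$ identical jobs with a common release date.

\begin{theorem}\label{thm:detlb}
Let $\gamma\ge2$ satisfy $\eps\gamma^m\le2^{-12}m^{-4}$. For every deterministic online algorithm on $m$ identical machines, there are an instance consisting of batches and a number $f>0$ with the following properties.
\begin{enumerate}
\item[(i)] A single machine can finish weight~$f$ using at most one job of each batch. In particular, $\opt\ge mf$.
\item[(ii)] $\alg\le4ef/(\gamma-1)$.
\end{enumerate}
\end{theorem}

\paragraph{Proof idea.}
For each job that the algorithm keeps alive, the adversary raises the density of its current offer by a factor~$\gamma$. The $m$ jobs on offer then have about $m\gamma$ times the total density of the jobs that the algorithm is keeping. The algorithm can keep more than $m$ jobs alive only by spending slack, that is, for roughly an $\eps$-fraction of the time. Going $m$ levels deeper gains only a factor $\gamma^m\ll1/\eps$, so the deep levels that it reaches in this way carry little weight.

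The factor~$m$ needs care. An offline schedule must choose between a batch and the batches nested inside it, and we cannot afford a constant-factor loss at each level. The adversary limits this loss to a factor $1+1/m$ on each of the first $m$ levels.

\paragraph{The adversary.}
Set
\[
 \delta=\frac1{4m^2},\qquad\theta=\frac1{32m},\qquad p_\ell=\Big(\frac\eps2\Big)^\ell,\qquad w_\ell=\gamma^\ell p_\ell\quad(\ell\ge0).
\]
The hypothesis implies $\eps\le\delta/2$, $m\delta+\eps\le1/2$, and $8m\eps/\delta\le1/2$. Fix an integer $\kappa\ge1$ with $8\gamma^m\theta^\kappa/\delta\le1/4$, and let $K=m(\kappa+1)$.

A released job~$j$ is \emph{alive} at time~$t$ if it is unfinished and has gone unprocessed for at most $\eps p_j$ time during $[r_j,t)$. The times at which $j$ is alive form an interval that starts at~$r_j$ and does not contain~$d_j$. If the algorithm finishes~$j$, this interval contains $[r_j,r_j+p_j)$.

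The adversary plays nested \emph{rounds}. Each round~$R$ has a level and returns a value~$f(R)$. A round of level $\ell\ge K$ is \emph{empty}: it releases nothing, lasts $p_\ell$ time units, and has value~$0$. A round of level $\ell<K$ that starts at time~$r$ proceeds as follows.
\begin{enumerate}
\item Release a batch of jobs with size~$p_\ell$, weight~$w_\ell$, and deadline $r+(1+\eps)p_\ell$. Let $n(t)$ be the number of jobs of this batch that are alive at time~$t$. Wait until $r+\delta p_\ell$.
\item As long as $n(t)\ge1$ at the current time~$t$, play a complete round of level
\[
 \ell+\min\Big\{n(t),\Big\lfloor\frac{t-r}{\delta p_\ell}\Big\rfloor\Big\}.
\]
These rounds are the \emph{children} of~$R$. Let $s$ be the sum of their values.
\item Call $R$ \emph{selected} if it has no children, or if $\ell<m$ and $s<w_\ell/m$. A selected round waits until $r+p_\ell$, unless that time has passed, and returns $f(R)=w_\ell$. Any other round ends at once and returns $f(R)=s$.
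\end{enumerate}
The instance is produced by one round of level~$0$, the \emph{root}, and $f$ is its value. Each decision of the adversary at time~$t$ depends only on the schedule before~$t$, so the instance is well defined.

By downward induction on~$\ell$, a round of level~$\ell$ lasts between $\delta p_\ell$ and $2p_\ell$. Indeed, each child lasts at most $2p_{\ell+1}=\eps p_\ell$, and no child starts after $r+(1+\eps)p_\ell$. In particular, the instance is finite. We will repeatedly use that
\begin{equation}\label{eq:child}
 \text{a child of a round of level $\ell$ lasts at most $\eps p_\ell$.}
\end{equation}

Property~(i) also follows by induction: a single machine can finish weight~$f(R)$ within the time span of~$R$. If $R$ is selected, it runs one job of the batch of~$R$. Otherwise it concatenates the schedules for the children.

\paragraph{Proof outline.}
The rounds running at a given time form a chain with strictly increasing levels. Let $\lambda(t)$ be the largest of these levels at time~$t$, and define
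\[
 V=\int\gamma^{\lambda(t)}\,dt>0,
\]
where the integral is over the span of the root. The \emph{own time} of a round is the part of its span in which none of its children is running. A round of level~$\ell$ contributes $\gamma^\ell$ times its own time to~$V$. Let the \emph{waste}~$W$ be the total contribution of the empty rounds and of the non-selected rounds of levels $m,\dots,K-1$. We show that $\alg\le2V/(\gamma-1)$, that $V-W\le ef$, and that $W\le V/2$.

\begin{lemma}\label{lem:alg}
$\alg\le2V/(\gamma-1)$.
\end{lemma}

\begin{proof}
Consider a round~$R$ of level~$\ell$ that starts at time~$r$, and suppose that the algorithm finishes $h\ge1$ jobs of its batch. These jobs are alive throughout $[r,r+p_\ell)$. So children of~$R$ cover $[r+\delta p_\ell,r+p_\ell)$, and those that start in $[r+m\delta p_\ell,r+p_\ell)$ have level at least $\ell+h$. By~\eqref{eq:child}, such children are running for at least $(1-m\delta-\eps)p_\ell\ge p_\ell/2$ time.

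Let each round of level~$\ell$ earn credit at rate $(\ell'-\ell)\gamma^\ell$ while it has a running child of level~$\ell'$. Then $R$ earns at least $hw_\ell/2$, so the total credit is at least $\alg/2$. If the running rounds at time~$t$ have levels $\ell_0<\dots<\ell_a=\lambda(t)$, the total rate is
\[
 \sum_{i=0}^{a-1}(\ell_{i+1}-\ell_i)\gamma^{\ell_i}\le\sum_{q=0}^{\lambda(t)-1}\gamma^q\le\frac{\gamma^{\lambda(t)}}{\gamma-1}.
\]
Integrating over~$t$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:value}
$V-W\le ef$.
\end{lemma}

\begin{proof}
Let $U(R)$ be the contribution of~$R$ and its descendants to $V-W$. We prove by downward induction on the level~$\ell$ of~$R$ that
\[
 U(R)\le(1+1/m)^{\max\{m-\ell,0\}}f(R).
\]
For empty rounds both sides vanish. Let $m\le\ell<K$. If $R$ is selected, it has no children and $U(R)=w_\ell=f(R)$. Otherwise its own contribution is waste, so $U(R)\le s=f(R)$.

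Now let $\ell<m$ and put $g=(1+1/m)^{m-\ell-1}\ge1$. The children and their descendants contribute at most~$gs$. If $R$ is selected, its own time is at most~$p_\ell$ and $s<w_\ell/m$. Thus
\[
 U(R)\le w_\ell+gs\le g(1+1/m)\,w_\ell .
\]
If $R$ is not selected, its own time is $\delta p_\ell$ and $w_\ell\le ms$. Thus
\[
 U(R)\le\delta w_\ell+gs\le(\delta m+g)s\le g(1+1/m)\,s .
\]
This completes the induction. For the root, the factor is $(1+1/m)^m\le e$.
\end{proof}

It remains to bound the waste. Say that a round of level~$\ell$ \emph{reaches} the integer $q>\ell$ if it has a child of level at least~$q$. For $q\ge1$, let $A_q$ be the sum of the sizes~$p_\ell$ over all rounds that reach~$q$, one term per round, and let $B_q=\gamma^{q-1}A_q$. The next lemma is the only place where we use that the algorithm has just $m$ machines.

\begin{lemma}\label{lem:decay}
For all $q\ge1$, we have $B_q\le\theta^{\lceil q/m\rceil-1}\cdot4V/\delta$.
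\end{lemma}

\begin{proof}
Let $R$ be a round of level~$\ell$ that starts at time~$r$ and reaches $q=\ell+h$. Its \emph{test interval} for~$q$ is
\[
 \big[\,r+(h-1)\delta p_\ell+\eps p_\ell,\ r+h\delta p_\ell\,\big),
\]
which has length at least $\delta p_\ell/2$. A child of~$R$ of level at least~$q$ starts at some time $t^*\ge r+h\delta p_\ell$ with $n(t^*)\ge h$. Hence at least $h$ jobs of~$R$ are alive throughout $[r,t^*]$, and in particular throughout the test interval.

At every time~$t$ in the test interval, either $R$ or its running child has level $q-1$. For $h=1$, this round is~$R$. For $h\ge2$, a child is running at time~$t$, and by~\eqref{eq:child} it started in $[r+(h-1)\delta p_\ell,r+h\delta p_\ell)$. Its level is therefore $\ell+h-1$.

Let $P_q$ be the union of all test intervals for~$q$. At most one round of level $q-1$ runs at a time, so each time lies in at most two of these intervals. This gives
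\begin{equation}\label{eq:test}
 A_q\le\frac4\delta\,|P_q| .
\end{equation}
Since $\lambda(t)\ge q-1$ on~$P_q$, we have $\gamma^{q-1}|P_q|\le V$. Hence $B_q\le4V/\delta$, which proves the lemma for $q\le m$.

Now let $q>m$. Call a job of a round~$R$ \emph{counted} at time~$t$ if it is alive at time~$t$, or if it was alive at the start of a child of~$R$ that is running at time~$t$. The times at which a job~$j$ is counted but not alive lie within a single child. By~\eqref{eq:child} and the definition of being alive, $j$ is therefore counted but unprocessed for at most $2\eps p_j$ time in total.

Consider a time~$t$ in the test interval of~$R$ for~$q$. Let $R_0,\dots,R_a=R$ be the chain of rounds from the root to~$R$, with levels $0=\ell_0<\dots<\ell_a$, and put $\ell_{a+1}=q$. Each~$R_i$ reaches~$\ell_{i+1}$ and has at least $\ell_{i+1}-\ell_i$ counted jobs at time~$t$. For $i<a$ this follows from Step~2, and for $i=a$ we showed it above.

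Let $i_0\le a$ be the largest index with $\ell_{i_0}<q-m$; it exists because $\ell_0=0$. The rounds $R_{i_0},\dots,R_a$ together have at least $q-\ell_{i_0}\ge m+1$ counted jobs, so one of these jobs is unprocessed at time~$t$. Each of these rounds reaches one of $q-m,\dots,q$. As every batch has $m$ jobs, we conclude that
\[
 |P_q|\le2m\eps\,(A_{q-m}+\dots+A_q).
\]
Insert this into~\eqref{eq:test} and use $8m\eps/\delta\le1/2$ to move the term~$A_q$ to the left. We obtain
\[
 A_q\le\frac{16m\eps}\delta\sum_{h=1}^mA_{q-h}=64m^3\eps\sum_{h=1}^mA_{q-h}.
\]
Since $\gamma\ge2$ and $\eps\gamma^m\le2^{-12}m^{-4}$, it follows that
\[
 B_q\le64m^3\eps\sum_{h=1}^m\gamma^hB_{q-h}\le128m^3\eps\gamma^m\max_{h\in[m]}B_{q-h}\le\theta\max_{h\in[m]}B_{q-h}.
\]
Induction on~$q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detlb}]
A non-selected round of level $\ell\in\{m,\dots,K-1\}$ wastes $\delta w_\ell$. It has a child, so it reaches $\ell+1$ and contributes $w_\ell$ to~$B_{\ell+1}$. By Lemma~\ref{lem:decay}, these rounds waste at most
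\[
 \delta\sum_{q>m}B_q\le4V\,\frac{m\theta}{1-\theta}\le\frac4{31}V\le\frac V4 .
\]
An empty round has level at most $K+m-1$, and its parent reaches~$K$. The empty rounds therefore last at most $2A_K$ in total. By Lemma~\ref{lem:decay} and the choice of~$\kappa$, they waste at most
\[
 2\gamma^{K+m-1}A_K=2\gamma^mB_K\le\frac{8\gamma^m\theta^\kappa}\delta\,V\le\frac V4 .
\]
Thus $W\le V/2$, and Lemma~\ref{lem:value} gives $0<V\le2ef$. Property~(ii) now follows from Lemma~\ref{lem:alg}.
\end{proof}

\subsection*{Proof of the remaining lower bounds}

\begin{proof}[Lower bounds in Theorems~\ref{thm:det} and~\ref{thm:bits}]
Theorem~\ref{thm:det} is the case $b=0$ on identical machines. The bound for unrelated machines follows from the case $m=1$ by making only one machine eligible. So consider an algorithm with $b$ random bits on $m$ identical machines, and let $M=2^bm$.

Suppose first that $\eps^{-1/M}<2^{13}$. Then $\ln\frac1\eps<10M$. Taking $k=\max\{1,\lceil\frac1{10}\ln\frac1\eps\rceil\}\le M$ shows that $\Phi(M,\eps)=\bigO(1+\log\frac1\eps)$, and the lower bound of Theorem~\ref{thm:rand} suffices.

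Otherwise let $\gamma=(2^{12}M^4\eps)^{-1/M}$. Since $(2^{12}M^4)^{1/M}\le2^{12}$, we have $\gamma\ge2^{-12}\eps^{-1/M}\ge2$. We define a deterministic algorithm for $M$ machines and batches of $M$ jobs. It reserves $m$ machines and $m$ jobs of each batch for each of the $2^b$ bit strings, and it simulates the given algorithm with that string on them.

Apply Theorem~\ref{thm:detlb} to this algorithm, with $M$ in place of~$m$, and keep $m$ jobs of each batch of the resulting instance. All $2^b$ simulations have seen this smaller instance. On it, the given algorithm therefore has $2^b\,\E[\alg]\le4ef/(\gamma-1)$, whereas $\opt\ge mf$. Its competitive ratio is at least
\[
 \frac{M(\gamma-1)}{4e}\ge\frac{M\gamma}{8e}\ge\frac{M\eps^{-1/M}}{2^{15}e}\ge\frac{\Phi(M,\eps)}{2^{15}e}.\qedhere
\]
\end{proof}

\section{Conclusion}

Up to absolute constants, we now know the competitive ratio of weighted throughput maximization with slack on identical and on unrelated machines, for every number of machines and every amount of randomness. Each doubling of the number of identical machines, and each random bit, halves the exponent of $1/\eps$ until the ratio becomes logarithmic. Migration improves none of these ratios by more than a constant factor.

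We have not optimized the constants, and the leading constant of the logarithmic bound remains open. Our algorithms for Theorems~\ref{thm:det} and~\ref{thm:bits} need to know~$\eps$. We do not know whether a deterministic non-migratory algorithm can achieve $\bigO(\Phi(m,\eps))$ without this knowledge.

\end{document}
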